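\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\best}[1]{\max\nolimits^{#1}}

\begin{document}

\title{\sc A Taxonomy of Path-connected Domains without the Tops-only Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
\citet{CZ2023} classify the non-dictatorial domains that satisfy path-connectedness, diversity and leaf symmetry by describing their two-voter, tops-only and strategy-proof rules. We retain path-connectedness and remove the other restrictions. For any number of voters, we show that the unanimous and strategy-proof social choice functions, tops-only or not, are exactly the order-independent shortlisting rules. Each is determined by its winning coalitions on pairs of adjacent alternatives. Two classifications follow. With the tops-only property, the division into semi-single-peaked and semi-hybrid domains extends to all path-connected domains and all numbers of voters. Without it, that division fails, and anonymous rules for large societies exist exactly on a wider class, the consensus domains. Existence can then depend on the size and the parity of the society, and we determine all the ways in which it can do so.
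\end{abstract}

\section{Introduction}

By the theorem of \citet{G1973} and \citet{S1975}, a designer who wants a unanimous social choice function (a \emph{rule}) that is strategy-proof and non-dictatorial must rely on a restriction of preferences. Single-peakedness is the best known restriction that serves this purpose \citep{M1980}. A taxonomy of domains asks which other restrictions serve it, and which rules they permit.

\citet{CZ2023}, henceforth CZ, answer this question for \emph{unidimensional} domains, which satisfy three richness conditions: path-connectedness, diversity and leaf symmetry. Their main theorem says that a non-dictatorial domain of this kind is either semi-single-peaked or semi-hybrid. In the first case it admits a two-voter, tops-only and strategy-proof rule with a symmetry property called invariance. In the second, every two-voter, tops-only and strategy-proof rule is a hybrid rule, which has a dictator on a set called the free zone. A corollary extends the classification, though not the description of the rules, to more voters.

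The tops-only property is a real restriction here. CZ show that a semi-single-peaked domain that is not single-peaked always admits strategy-proof rules that use more than the peaks, and their theorem does not cover such rules. This paper describes all strategy-proof rules, for any number of voters, under path-connectedness alone, and classifies domains accordingly.

\subsection{Preference domains}

Imagine the alternatives on a tree with a status quo $r$. Call an alternative \emph{acceptable} to a voter if she gains at every step of the path from $r$ to it. On a semi-single-peaked domain, the acceptable alternatives form the path from $r$ to the voter's peak. The alternatives acceptable to everyone then form a path too, and its far end is a natural social choice.

There is no need for these sets to be paths. A voter may accept moves in several directions, provided that two things hold. Any group of voters must agree on the best alternative that they all accept, and any further voter must find her favorite among those alternatives acceptable. We call such a domain a \emph{consensus domain}. In a more general version, the status quo is first selected from a subtree, the \emph{trunk}, by majority voting.

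\subsection{An outline of the results}

Theorem \ref{thm:rules} characterizes all strategy-proof rules on a path-connected domain. Each pair of adjacent alternatives has its own winning coalitions. Voters are called one at a time, each votes on these pairs, and each retains the part of the current shortlist that is still linked to her favorite by undecided pairs. The strategy-proof rules are exactly the procedures of this form whose outcome does not depend on the order of calling. The main step of the proof shows that every option set is connected.

Theorem \ref{thm:tops} extends the classification of CZ to every path-connected domain. In particular, semi-single-peakedness is necessary for an anonymous, tops-only and strategy-proof rule with \emph{any} number of voters. \citet{CSS2013} proved this for even numbers.

Theorem \ref{thm:anon} gives the classification without the tops-only property. With $m$ alternatives, exactly one of three cases occurs:
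\begin{itemize}
\item the domain is a consensus domain on a single alternative, and anonymous strategy-proof rules exist for all numbers of voters;
\item it is a consensus domain only on larger trunks, and they exist for all odd numbers but for no even number $n\ge 2m$;
\item it is not a consensus domain, and they exist for no $n\ge 2m$.
\end{itemize}
We also give an exact criterion for each $n$, and find all sets of feasible society sizes.

Section \ref{sec:prelim} sets up the model, and Section \ref{sec:domains} defines the domains and rules. Section \ref{sec:results} states the results, and Section \ref{sec:lit} relates them to earlier work. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

There are a finite set $A$ of $m\ge3$ alternatives and a set $N=\{1,\dots,n\}$ of $n\ge2$ voters. A \textbf{domain} $\D$ is a set of linear orders on $A$. We write $Q$ or $P_i$ for a preference, $P$ for a profile and $P_S$ for the preferences of a coalition $S$. The peak of $Q$ is $\tau(Q)$, and the $Q$-best element of a set $B$ is $\best{Q}B$. For $F\subseteq\D$, let $\tau(F)$ be the set of its peaks.

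Alternatives $a,b$ are \textbf{adjacent}, written $a\sim b$, if $\D$ contains preferences $Q^{ab}=(a\,b\cdots)$ and $Q^{ba}=(b\,a\cdots)$ that coincide from the third position on. We fix such a pair whenever $a\sim b$. The adjacent pairs are the edges of the \textbf{adjacency graph} $G$, and $\D$ is \textbf{path-connected} if $G$ is connected. \emph{Throughout, $\D$ is path-connected.} In particular, every alternative is the peak of some preference.

A domain satisfies \textbf{diversity} if it contains two completely reversed preferences. It satisfies \textbf{leaf symmetry} if, for each leaf $x$ of $G$, either all preferences with peak $x$ have the same second alternative, or $\D$ contains preferences $(x\,z\cdots)$ and $(z\,x\cdots)$ for some $z$ not adjacent to $x$. We assume neither condition unless we say so.

\subsection{Social Choice Functions}

A social choice function (SCF) is a map $f:\D^n\to A$. It is a \textbf{rule} if it selects $x$ whenever all peaks equal $x$. It is \textbf{strategy-proof} if $P_i$ weakly prefers $f(P)$ to $f(P_i',P_{-i})$ for all $P$, $i$ and $P_i'$. It is \textbf{tops-only} if it depends only on the peaks, and \textbf{anonymous} if permuting the voters never changes the outcome. Under diversity, CZ call a two-voter SCF \textbf{invariant} if $f(Q,Q')=f(Q',Q)$ for a fixed pair of reversed preferences $Q,Q'$.

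\subsection{Graphs}

A set of alternatives is \textbf{connected} if it induces a connected subgraph of $G$. A \textbf{zone} is a nonempty connected set $H$ that contains every cycle of $G$. Each alternative $x$ is joined to a zone $H$ by a unique path that meets $H$ only at its end. This end is the \textbf{projection} $\pi(x)$. For $h\in H$, the \textbf{branch} $B_h=\{x:\pi(x)=h\}$ is a tree. Define
\[
U_h(Q)=\{x\in B_h: Q\text{ increases at every step of the path from }h\text{ to }x\},
\]
and let $I_h(F)=\bigcap_{Q\in F}U_h(Q)$ for nonempty $F\subseteq\D$. These sets are connected and contain $h$. We write $I_h(P_S)$ when $F$ is the set of preferences occurring in $P_S$.

If $G$ is a tree, its zones are its subtrees. In that case \textbf{$a$'s side} of an edge $ab$ is the set of alternatives closer to $a$ than to $b$. The domain is \textbf{single-peaked} on $G$ if every preference decreases along every path that starts at its peak \citep{D1982}.

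\section{Preference Domains and Rules}\label{sec:domains}

\subsection{Shortlisting rule}

A \textbf{committee system} $\W$ assigns to each ordered pair $a\sim b$ a family $\W_{ab}$ of coalitions, those that win for $a$ against $b$. Each family contains $N$ and is closed under supersets, and
\[
S\in\W_{ab}\iff N\setminus S\notin\W_{ba}.
\]
A coalition is \textbf{decisive} on the edge $ab$ if it belongs to both $\W_{ab}$ and $\W_{ba}$. The edge is \textbf{open} at $P_S$ if
\[
\{i\in S:a\mathrel{P_i}b\}\notin\W_{ab}\quad\text{and}\quad\{i\in S:b\mathrel{P_i}a\}\notin\W_{ba}.
\]
All edges are open when $S=\emptyset$, none is open when $S=N$, and enlarging $S$ can only close edges.

\begin{definition}
Fix $\W$, a profile $P$ and an ordering $i_1,\dots,i_n$ of the voters. Let $R_0=A$. For $l\ge1$, consider the graph of the edges that are open at $P_{\{i_1,\dots,i_l\}}$, and let $R_l$ be its component containing $\best{P_{i_l}}R_{l-1}$. The shortlists $R_l$ decrease to a singleton $R_n$. The system $\W$ is \textbf{order-independent} if, at every $P\in\D^n$, this singleton is the same for all orderings. The SCF that selects it is then \textbf{the shortlisting rule} of $\W$.
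\end{definition}

\subsection{Semi-hybrid domain and hybrid rule}

The following notions are those of \citet{CSS2013} and CZ, except that we allow a branch at every vertex of the zone.

\begin{definition}\label{def:sh}
The domain is \textbf{semi-hybrid on a zone $H$} if every $Q\in\D$ satisfies the following, where $L$ is the path from $\tau(Q)$ to $h=\pi(\tau(Q))$:
\begin{itemize}
\item[(a)] $Q$ decreases along $L$;
\item[(b)] each $x\notin L$ is ranked below the vertex of $L$ nearest to $x$;
\item[(c)] $\best{Q}B_k=k$ for each $k\in H\setminus\{h\}$.
\end{itemize}
It is \textbf{semi-single-peaked} if it is semi-hybrid on a zone with one element, the threshold.\footnote{The original definition allows any tree on $A$. On a path-connected domain that tree must be $G$ (CZ, Clarification 1).}
\end{definition}

\begin{definition}
\textbf{The hybrid rule} on $H$ led by voter $d$ is defined as follows. Let $h=\pi(\tau(P_d))$. If all peaks lie in $B_h$, it selects the last vertex common to the paths from $h$ to the peaks. Otherwise it selects $h$. If $|H|=1$, the rule is anonymous and is called a \textbf{projection rule}.
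\end{definition}

\subsection{Consensus domain and consensus rule}\label{sec:consensus}

Let $G$ be a tree and $K$ a zone, called the \textbf{trunk}. The \textbf{sides at} $h\in K$ are the sets ``$a$'s side of $ah$'', where $a$ is a neighbor of $h$ in $K$. We call $h$ a \textbf{junction} of $X\subseteq A$ if $h\in\pi(X)$ or $X$ meets at least three sides at $h$. Equivalently, $h$ is the median of three elements of $\pi(X)$, not necessarily distinct.

\begin{definition}\label{def:consensus}
The domain is a \textbf{consensus domain on $K$} if $G$ is a tree and the following hold for all nonempty $F\subseteq\D$, all $Q\in\D$ and all $h,k\in K$, where $F^+=F\cup\{Q\}$:
\begin{itemize}
\item[(C1)] $Q$ decreases along the path from its peak to $k$;
\item[(C2)] if $h$ is a junction of $\tau(F)$, all members of $F$ have the same best alternative in $I_h(F)$;
\item[(C3)] if $h$ is a junction of $\tau(F^+)\cup\{k\}$ and lies on the path from $k$ to $\pi(\tau(Q))$, then $Q$ weakly prefers $\best{Q}I_h(F^+)$ to every element of $I_k(F)$.
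\end{itemize}
It is a \textbf{consensus domain} if it is one on some trunk.
\end{definition}

For $K=\{r\}$, the conditions say that $\tau(Q)\in U_r(Q)$, that the members of $F$ agree on the best element of $I_r(F)$, and that $\best{Q}I_r(F)\in U_r(Q)$. Every semi-single-peaked domain satisfies them.\footnote{For any trunk, it suffices to test the sets $F=\{Q: x,y\in U_{\pi(x)}(Q)\}$, of which there are at most $m^2$. A violation of (C2) survives the addition of all preferences that accept the two disputed alternatives. A violation of (C3) survives the addition of all preferences that accept the offending element of $I_k(F)$.}

For a fixed $n$ we need a finite version. A \textbf{quota system} $(K,q)$ assigns $q_{ab}\in\{1,\dots,n\}$ to each ordered edge of $K$, so that
\[
q_{ab}+q_{ba}=n+1,\qquad q_{ab}\ge q_{bc}\ \text{ whenever }a\sim b\sim c\text{ and }a\ne c.
\]
Thus $q_{ah}+q_{bh}\ge n+1$ for distinct neighbors $a,b\in K$ of $h$. A set $F$ \textbf{fits at} $h$ if, for each neighbor $a\in K$ of $h$, fewer than $q_{ah}$ members of $F$ have their peak on $a$'s side. We call $h$ a \textbf{$q$-junction} of $X$ if it is a junction of $X$, or $X$ meets the sides of two neighbors $a,b\in K$ of $h$ with $q_{ah}+q_{bh}>n+1$.

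\begin{definition}
The domain is \textbf{compatible} with $(K,q)$ if it satisfies (C1) and the following versions of (C2) and (C3), with $q$-junctions in place of junctions. Condition (C2) is required when $|F|\le n$ and $F$ fits at $h$. Condition (C3) is required when $|F^+|\le n$, $F$ fits at $k$ and $F^+$ fits at $h$.
\end{definition}

At each profile there is a unique $\mu(P)=h\in K$ such that, for each neighbor $a\in K$ of $h$, fewer than $q_{ah}$ \emph{voters} have their peak on $a$'s side. \textbf{The consensus rule} of $(K,q)$ selects the voters' common best alternative in $I_{\mu(P)}(P)$. Appendix \ref{app:anon} shows that it is well defined on a compatible domain.

\section{Results}\label{sec:results}

\subsection{All strategy-proof rules}

\begin{theorem}\label{thm:rules}
Let $\D$ be path-connected and $n\ge2$. An SCF is a strategy-proof rule if and only if it is the shortlisting rule of an order-independent committee system. This system $\W$ is unique, and it has the following properties:
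\begin{itemize}
\item[\rm(i)] $\W_{ab}\subseteq\W_{bc}$ whenever $a\sim b\sim c$ and $a\ne c$;
\item[\rm(ii)] for each cycle of $G$, one voter is decisive on all its edges;
\item[\rm(iii)] if $G$ is a tree and some preference with its peak on $b$'s side of the edge $ab$ ranks $a$ above $b$, then $\{i\}\in\W_{ba}$ for some voter $i$.
\end{itemize}
\end{theorem}

So a strategy-proof rule, however it uses information beyond the peaks, is determined by its values at the profiles in which all peaks lie on one edge. For two voters the description takes a closed form.

\begin{corollary}\label{cor:two}
A two-voter SCF $f$ is a strategy-proof rule if and only if, possibly after exchanging the voters, there is a zone $H$ such that for all $P$, with $h=\pi(\tau(P_1))$,
\[
\tau(P_1)\in U_h(P_1)\qquad\text{and}\qquad f(P)=\best{P_1}\bigcup_{k\in H}U_k(P_2)=\best{P_2}U_h(P_1).
\]
\end{corollary}

Both results are proved in Appendix \ref{app:rules}.

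\begin{remark}\label{rem:inv}
In Corollary \ref{cor:two}, taking $\tau(P_2)=h$ shows that $h=\best{P_1}H$. If $|H|=1$, the rule is anonymous. If $|H|\ge2$, reversed preferences of voter 1 lead to outcomes in different branches. Hence, under diversity, a two-voter strategy-proof rule is invariant if and only if it is anonymous.
\end{remark}

\begin{remark}
Theorem \ref{thm:rules} fails if adjacency only requires the top two alternatives to be swapped. Take the separable preferences on $\{0,1\}^2$, and delete the two that have $10$ and $11$ in the top two positions. The weakened adjacency graph is the line $10,00,01,11$. Letting voter $i$ choose coordinate $i$ is a strategy-proof two-voter rule. If voter 1 has peak $10$, then voter 2 chooses from $\{10,11\}$. This set is not connected, so it is not a shortlist.
\end{remark}

\subsection{A classification with tops-only rules}

\begin{theorem}\label{thm:tops}
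Let $\D$ be path-connected and $n\ge2$.
\begin{itemize}
\item[\rm(i)] An anonymous, tops-only and strategy-proof rule with $n$ voters exists if and only if $\D$ is semi-single-peaked.
\item[\rm(ii)] If $\D$ is not semi-single-peaked, there is a smallest zone $Z$ on which it is semi-hybrid, and $|Z|\ge3$. Every tops-only and strategy-proof rule has a voter whose peak is selected whenever it lies in $Z$. The hybrid rules on $Z$ are strategy-proof.
\item[\rm(iii)] The two-voter, tops-only and strategy-proof rules are exactly the hybrid rules on the zones on which $\D$ is semi-hybrid.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{app:tops}.

\begin{remark}
Under diversity, condition (c) of Definition \ref{def:sh} allows a nontrivial branch only at the projections of the peaks of the two reversed preferences. The set $Z$ is then the free zone of CZ. With Remark \ref{rem:inv}, Theorem \ref{thm:tops} therefore contains their Theorem 1 and Corollary 1, apart from the mention of the unique seconds property, which comes from their separate Auxiliary Proposition.
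\end{remark}

\subsection{A classification without the tops-only property}

The tops-only property cannot be deleted from Theorem \ref{thm:tops}, even on unidimensional domains.

\begin{example}
Let $\D$ consist of all single-peaked preferences on the line $1,\dots,6$, together with
\[
Q=(2\,5\,3\,4\,1\,6)\quad\text{and}\quad Q'=(6\,5\,3\,4\,2\,1).
\]
The graph $G$ is this line, diversity holds, and each leaf has a unique second alternative. So $\D$ is unidimensional. It is not semi-single-peaked: $Q'$ excludes the thresholds $1,2,3$, and $Q$ excludes $4,5,6$.

However, $\D$ is a consensus domain on $\{4\}$. The sets $U_4(Q)=\{2,3,4,5\}$ and $U_4(Q')=\{3,4,5,6\}$ consist of the alternatives that these preferences rank weakly above $4$. For a single-peaked preference, $U_4$ is the path from $4$ to its peak. Conditions (C1) and (C3) follow, since each $I_4(F)$ is an interval containing $4$. If $F$ contains a single-peaked preference, then $I_4(F)$ is a path from $4$ along which all members of $F$ increase. Finally, $Q$ and $Q'$ both rank $5$ first in $\{3,4,5\}$. So (C2) holds. By Theorem \ref{thm:anon} below, this semi-hybrid domain admits anonymous strategy-proof rules for every $n$.
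\end{example}

We first give the exact criterion for a fixed number of voters.

\begin{proposition}\label{prop:anon}
Let $\D$ be path-connected and $n\ge2$. An SCF is an anonymous strategy-proof rule if and only if $G$ is a tree and the SCF is the consensus rule of a quota system with which $\D$ is compatible.
\end{proposition}

Let $\NN$ be the set of all $n\ge2$ for which $\D$ admits an anonymous strategy-proof rule with $n$ voters.

\begin{theorem}\label{thm:anon}
Let $\D$ be path-connected.
\begin{itemize}
\item[\rm(i)] The following are equivalent: $\NN$ contains an even $n\ge2m$; $\D$ is a consensus domain on a single alternative; $\NN$ contains every $n\ge2$.
\item[\rm(ii)] The following are equivalent: $\NN$ contains some $n\ge2m$; $\D$ is a consensus domain; $\NN$ contains every odd $n\ge3$.
\item[\rm(iii)] There are $s\in\{1,2,\dots,\infty\}$ and $t\in\{3,4,\dots,\infty\}$ such that
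\[
\NN=\{n\ge2:\ n<t,\text{ and }n\text{ is odd or }n<2s\}.
\]
Conversely, every set of this form arises from some path-connected domain.
\end{itemize}
\end{theorem}

The proofs are in Appendices \ref{app:anon} and \ref{app:examples}. For instance, some domains admit anonymous strategy-proof rules exactly when $n$ is odd, and others exactly when $n\le100$. By Theorem \ref{thm:tops}, neither can happen with tops-only rules.

\begin{remark}\label{rem:sharp}
The bound $2m$ in (i) is optimal up to an additive constant: it cannot be replaced by $2m-22$. Also, without the tops-only property, the absence of anonymous rules no longer forces a local dictator. There is a path-connected domain with $\NN=\emptyset$ that admits a three-voter strategy-proof rule in which no voter is decisive on any edge. Appendix \ref{app:examples} proves both claims.
\end{remark}

\subsection{Two refinements of the classification}

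Diversity removes the role of parity.

\begin{corollary}\label{cor:div}
If $\D$ is path-connected and satisfies diversity, then $n\in\NN$ and $2\le n'\le n$ imply $n'\in\NN$. Hence either $\D$ is a consensus domain on a single alternative and $\NN$ contains every $n\ge 2$, or $\NN$ contains no $n\ge2m$.
\end{corollary}

All departures from single-peakedness are paid for with vetoes. A rule satisfies \textbf{no veto power} if it selects $x$ whenever at least $n-1$ voters have peak $x$.

\begin{corollary}\label{cor:veto}
Let $\D$ be path-connected and $n\ge3$. There is a strategy-proof rule with no veto power if and only if $G$ is a tree and $\D$ is single-peaked on it.
\end{corollary}

Both corollaries are proved in Appendix \ref{app:cor}.

\section{Literature Review and Final Remarks}\label{sec:lit}

\subsection{A review of the literature}

One line of research derives dictatorship from graphs on the alternatives \citep{ACS2003,RS2019,PPS2025}. Theorem \ref{thm:rules}(ii) belongs to this line, and its two-voter case is Observation 1 of CZ. The propagation of winning coalitions along paths, in Lemma \ref{lem:edge}(iii)--(iv) below, is a coalitional version of arguments of \citet{S2001} and of Lemma 1 of CZ. We also use the option sets of \citet{BP1990}.

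A second line characterizes the rules on a given domain. Representations by winning coalitions and quotas are familiar from \citet{M1980}, \citet{BSZ1991} and \citet{NP2007}. Trees and networks are treated by \citet{Da1994} and \citet{SV2002}, and domains with a dictated middle part by \citet{R2015} and \citet{CRSSZ2022}. \citet{BM2020} characterize anonymous tops-only rules on semilattice single-peaked domains. Theorem \ref{thm:rules} differs in requiring no prior form for the domain and in covering rules that are not tops-only. The PNT rules of CZ and the anonymous rule in their Example 3 are earlier instances of such rules.

A third line deduces the form of a domain from the existence of a good rule. \citet{CSS2013}, \citet{CM2018} and CZ assume the tops-only property for this purpose, as do \citet{CSZ2016} for random rules. \citet{BP2026} characterize single-peakedness on a tree by the strategy-proofness of the projection rules at all its leaves. Closest to our results on rules that are not tops-only are two theorems. \citet{RS2019} show, under their richness conditions, that anonymous strategy-proof rules exclude circuits at the top of preferences. \citet{KRS2021} show that a strongly path-connected domain admits an anonymous, symmetric and strategy-proof rule exactly when it is single-peaked on a tree and $n$ is odd. Theorem \ref{thm:anon} imposes no symmetry among alternatives, and Corollary \ref{cor:veto} imposes neither symmetry nor anonymity.

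\subsection{Final remarks}

Order-independence is a joint condition on the committees and the domain. We have made it explicit for two-voter rules and for anonymous rules, but not for non-anonymous rules with three or more voters. Multidimensional domains, which are not path-connected and on which option sets can be disconnected, also remain outside the classification.

\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{thm:rules} and Corollary \ref{cor:two}}\label{app:rules}

Let $f$ be a strategy-proof SCF with $n\ge2$ voters and range $R$. We do not assume unanimity yet. Define the \textbf{option sets}
\[
O(P_S)=\{f(P_S,P'_{-S}):P'_{-S}\in\D^{N\setminus S}\}.
\]
We use four standard facts, each obtained by applying strategy-proofness to one voter at a time.
\begin{itemize}
\item[(F1)] If every voter outside $S$ ranks $x$ first within $O(P_S)$, then $f(P)=x$.
\item[(F2)] If $f(P)=x$ and every alternative above $x$ in $P_i'$ is above $x$ in $P_i$, then $f(P_i',P_{-i})=x$.
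\item[(F3)] If a voter switches from $Q^{ab}$ to $Q^{ba}$, the outcome is unchanged or changes from $a$ to $b$.
\item[(F4)] Fixing some voters' preferences, or merging a group of voters into one by giving them a common preference, preserves strategy-proofness.
\end{itemize}
For adjacent $a,b\in R$, let
\[
\W_{ab}=\{S: f(Q^{ab}_S,Q^{ba}_{-S})=a\},
\]
where $Q_S$ means that all members of $S$ report $Q$. By (F1) and (F3), these outcomes lie in $\{a,b\}$ and $\W$ is a committee system on the edges within $R$.

\begin{lemma}\label{lem:edge}
Let $a,b\in R$ be adjacent.
\begin{itemize}
\item[\rm(i)] If $f(P)=a$, then $\{i:a\mathrel{P_i}b\}\in\W_{ab}$.
\item[\rm(ii)] If $a\in O(P_S)$, then $b\in O(P_S)$ if and only if $ab$ is open at $P_S$.
\item[\rm(iii)] If $S\in\W_{ab}$, its members have peak $a$ and the others have peak $b$, then $f(P)=a$.
\item[\rm(iv)] If $c\in R\setminus\{a\}$ is adjacent to $b$, then $\W_{ab}\subseteq\W_{bc}$.
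\end{itemize}
\end{lemma}

\begin{proof}
(i) Move the voters who prefer $a$ to $b$ to $Q^{ab}$, and the others to $Q^{ba}$. By (F2), the outcome remains $a$.

(ii) By (F1) and (F3), $f(P_S,Q^{ba}_{-S})\in\{a,b\}$. If the edge is open, (i) excludes $a$. Conversely, suppose that both $a$ and $b$ are in $O(P_S)$. By (i), $\{i\in S:a\mathrel{P_i}b\}\cup(N\setminus S)\in\W_{ab}$. Hence its complement $\{i\in S:b\mathrel{P_i}a\}$ is not in $\W_{ba}$. The same holds with $a$ and $b$ exchanged.

(iii) We have $b\in O(P_{-S})$ by (F1). The edge is open at $P_{-S}$, because $N\setminus S\notin\W_{ba}$ and $\emptyset\notin\W_{ab}$. So $a\in O(P_{-S})$, and (F1) applies.

(iv) Suppose $S\in\W_{ab}$ and $N\setminus S\in\W_{cb}$. By (iii), $f(Q^{ab}_S,Q^{bc}_{-S})=a$ and $f(Q^{ba}_S,Q^{cb}_{-S})=c$. By (F3), $f(Q^{ab}_S,Q^{cb}_{-S})$ then equals both $a$ and $c$, which is absurd.
\end{proof}

Draw an \textbf{arrow} $b\to a$ if $\W_{ba}=\{N\}$, or equivalently if every singleton belongs to $\W_{ab}$. No edge carries both arrows. Let $K_f$ be the set of alternatives of $R$ with no outgoing arrow.

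\begin{lemma}\label{lem:arrows}
Suppose that $R$ is connected. Then $K_f$ is a zone of the subgraph on $R$. The arrows are exactly the edges of this subgraph that are not within $K_f$, and they point towards $K_f$. For $\emptyset\ne S\ne N$ and $h\in K_f$, the set $O(P_S)\cap B_h$ is either empty or equal to $I_h(P_S)$.
\end{lemma}

\begin{proof}
If $b\to a$ and $c\in R$ is another neighbor of $b$, then $c\to b$ by Lemma \ref{lem:edge}(iv). So a vertex outside $K_f$ has one outgoing arrow, and all its other edges are incoming arrows.

Let $\emptyset\ne S\ne N$. An arrow $b\to a$ is open at $P_S$ exactly when all members of $S$ prefer $b$ to $a$. Lemma \ref{lem:edge}(i)--(ii) therefore gives
\begin{equation}\label{eq:arrow}
b\in O(P_S)\text{ and }b\to a\quad\Longrightarrow\quad a\in O(P_S)\text{ and }b\mathrel{P_i}a\text{ for all }i\in S.
\end{equation}
Suppose the arrows contain a directed cycle, and let $P_1$ have its peak on it. The peak is in $O(P_1)$ by (F1). Then \eqref{eq:arrow} makes $P_1$ decrease all the way around the cycle, which is impossible.

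Thus the arrows form disjoint trees rooted at the elements of $K_f$, and every other edge joins two roots. Since $R$ is connected, $K_f$ is a zone. If $x\in O(P_S)\cap B_h$, then \eqref{eq:arrow} gives $x\in I_h(P_S)$ and $h\in O(P_S)$. The latter gives $I_h(P_S)\subseteq O(P_S)$ by Lemma \ref{lem:edge}(ii).
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $n=2$ and $R$ is connected. Then one voter, say voter 1, is decisive on all edges within $K_f$, and
\[
O(P_2)=\bigcup_{k\in K_f}U_k(P_2),\qquad O(P_1)=U_h(P_1)\ \text{ with }h=\best{P_1}K_f.
\]
In particular, these option sets are connected.
\end{lemma}

\begin{proof}
With two voters, an edge that is not an arrow has exactly one decisive voter. By Lemma \ref{lem:edge}(iv), two such edges with a common endpoint have the same one. As $K_f$ is connected, we may assume that it is always voter 1.

The edges within $K_f$ are then open at every $P_2$. The set $O(P_2)$ meets $K_f$ by Lemma \ref{lem:arrows}, so it contains $K_f$ by Lemma \ref{lem:edge}(ii). If $f(P_1,P_2)=h\in K_f$, then $h$ is $P_1$-best in $O(P_2)$, and so in $K_f$. Hence $O(P_1)$ meets $K_f$ only in $\best{P_1}K_f$. Both formulas now follow from Lemma \ref{lem:arrows}.
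\end{proof}

\begin{lemma}\label{lem:connected}
If $f$ is a strategy-proof rule, every option set is connected.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $S=\emptyset$ the option set is $A$, and for $S=N$ it is a singleton. Suppose that $O(P_S)$ is connected, $i\notin S$ and $S\cup\{i\}\ne N$. Define
\[
g(P_i,Q)=f(P_S,P_i,Q,\dots,Q).
\]
This two-voter SCF is strategy-proof by (F4). Every alternative is a peak, so (F1) shows that the range of $g$ is $O(P_S)$ and that $\{g(P_i,Q):Q\in\D\}=O(P_{S\cup\{i\}})$. The latter set is connected by Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rules}]
Let $f$ be a strategy-proof rule. By Lemmas \ref{lem:connected} and \ref{lem:edge}(ii), $O(P_{S\cup\{i\}})$ is a component of the graph of edges open at $P_{S\cup\{i\}}$. It contains $\best{P_i}O(P_S)$, by (F1) applied when all voters outside $S$ report $P_i$. Hence $R_l=O(P_{\{i_1,\dots,i_l\}})$ for every ordering and every $l$. In particular $R_n=\{f(P)\}$. So $\W$ is order-independent and $f$ is its shortlisting rule.

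Conversely, let $f$ be the shortlisting rule of an order-independent system $\W'$. A common peak stays on every shortlist, so $f$ is unanimous. If voter $i$ is called last, she obtains her best element of $R_{n-1}$, which does not depend on her report. So $f$ is strategy-proof.

For uniqueness, let $\W$ be the system derived from this $f$. Take a minimal $S\in\W'_{ab}$ and $i\in S$, and call $i$ last at $P=(Q^{ab}_S,Q^{ba}_{-S})$. Under $\W'$, the edge $ab$ is open at $P_{-i}$. Since $R_{n-1}$ contains $f(P)\in\{a,b\}$, it contains both $a$ and $b$. So $f(P)=a$. Thus $\W'_{ab}\subseteq\W_{ab}$, and likewise $\W'_{ba}\subseteq\W_{ba}$. Taking complements gives equality.

Property (i) is Lemma \ref{lem:edge}(iv). For (ii), fix a cycle $C$, and call a coalition \emph{strong} if it is decisive on all edges of $C$. For $\emptyset\ne S\ne N$, merge $S$ and $N\setminus S$ into two voters. By Lemmas \ref{lem:arrows} and \ref{lem:two}, one of these two coalitions is strong.

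Let $S$ be a minimal strong coalition, so that $S\ne N$, and suppose $|S|\ge2$. Split $S$ into nonempty sets $S_1,S_2$, and put $S_3=N\setminus S$. None of the three is strong, so their complements are all strong. Hence none of the three wins in either direction on any edge of $C$. Fix the voters of $S_3$ at a preference $Q$ with its peak on $C$. The edges of $C$ remain open, so the connected set $O(Q_{S_3})$ contains $C$. It is the range of the two-voter SCF $g$ obtained by merging $S_1$ and merging $S_2$.

Take an edge $ab$ of $C$ with $a\mathrel{Q}b$. By Lemma \ref{lem:edge}(i) for $f$, neither $g(Q^{ab},Q^{ba})$ nor $g(Q^{ba},Q^{ab})$ is $b$. So $b\to a$ is an arrow for $g$. But by Lemma \ref{lem:arrows}, no arrow lies on a cycle. Hence $|S|=1$.

For (iii), let $Q$ be such a preference. Start with all voters at $Q$, and switch them one at a time to $Q^{ab}$. At some switch, by voter $i$ say, the outcome moves from $b$'s side to $a$'s side. The connected set $O(P_{-i})$ then contains both $a$ and $b$, so the edge is open at $P_{-i}$. All other voters prefer $a$ to $b$. Hence $N\setminus\{i\}\notin\W_{ab}$, that is, $\{i\}\in\W_{ba}$.
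\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
For necessity, take $H=K_f$ in Lemma \ref{lem:two}. Unanimity puts $\tau(P_1)$ in $O(P_1)$, which identifies $h$ as $\pi(\tau(P_1))$. Conversely, the formula gives each voter her best element of a set that she cannot affect. The set offered to voter 2 contains the peak of voter 1, so unanimity holds too.
\end{proof}

\section{Proof of Theorem \ref{thm:tops}}\label{app:tops}

Let $\HH$ be the family of zones on which $\D$ is semi-hybrid. It contains $A$.

\begin{lemma}\label{lem:hybrid}
A hybrid rule on $H\in\HH$ is strategy-proof. Every two-voter, tops-only and strategy-proof rule is a hybrid rule on some $H\in\HH$.
\end{lemma}

\begin{proof}
Consider the hybrid rule on any zone $H$, led by $d$. Fix $P_{-i}$. There are $k\in H$ and $x\in B_k$ such that $O(P_{-i})$ is the path $M$ from $k$ to $x$ if $i\ne d$, and is $H\cup M$ if $i=d$. Let $h$ and $L$ be as in Definition \ref{def:sh} for $P_i$.

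If $h=k$, voter $i$ obtains the vertex of $L$ nearest to $x$. This is her best option by (a) and (b). If $h\ne k$, she obtains $h$ when $i=d$, which is best by (b), and $k$ when $i\ne d$, which is best by (c). This proves the first claim. When $n=2$, the alternative $x$ is the other voter's peak and is therefore arbitrary. Strategy-proofness then implies (a), (b) and (c) through these same comparisons.

It remains to show that a two-voter, tops-only and strategy-proof rule $f$ is a hybrid rule. Take $H$ and $h$ from Corollary \ref{cor:two}, and let $z=f(P)$. Then $z\in U_h(P_1)\cap U_h(P_2)$. Let $y$ be the outcome of the hybrid rule on $H$ led by voter 1.

We claim that $z$ lies on the path from $h$ to $y$. Otherwise $z\ne h$, and some voter's peak is joined to $p$, the neighbor of $z$ towards $h$, by a path that avoids $z$. Move her peak along this path. By (F3) and the tops-only property, the outcome stays at $z$. At the end her peak is $p$, so $z$ is not in her set $U_h$, a contradiction.

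If $z\ne y$, the next vertex towards $y$ lies on the paths from $h$ to both peaks. Both voters prefer it to $z$, because each peak lies in its voter's set $U_h$. This contradicts Lemma \ref{lem:edge}(i).
\end{proof}

\begin{lemma}\label{lem:zones}
Let $H,H'\in\HH$.
\begin{itemize}
\item[\rm(i)] If $H\cap H'\ne\emptyset$, then $H\cap H'\in\HH$.
\item[\rm(ii)] If $H\cap H'=\emptyset$, then $\D$ is semi-single-peaked.
\item[\rm(iii)] If $G$ is a tree and every preference decreases along the path from its peak to each vertex of $H$, then $\D$ is semi-single-peaked.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A path between two vertices of a zone stays in that zone. So $J=H\cap H'$ is a zone. For any $x\notin J$, the last vertex before $J$ on the path from $x$ lies outside $H$ or outside $H'$. Hence the path from $x$ to $J$ is also its path to one of $H,H'$. Applied to the peak of $Q$, this gives (a) and (b), which depend only on $L$.

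For (c), let $x\notin J$ project to $k\in J$, where $k$ is not the projection of $\tau(Q)$ on $J$. Say that $x$ also projects to $k$ on $H$. The peak does not project to $k$ on $H$, since it would then do so on $J$. So (c) for $H$ gives $k\mathrel{Q}x$.

(ii) Here $G$ is a tree. Let $r\in H$ and $r'\in H'$ be the ends of the shortest path between the two zones. If $\tau(Q)$ projects to $r$ on $H$, then (a) and (b) for $H$ are the conditions for the threshold $r$. Otherwise the path from $\tau(Q)$ to $H'$ passes through $r$ and ends at $r'$. Conditions (a) and (b) for this path imply those for its initial part ending at $r$. So $\{r\}\in\HH$.

(iii) Fix $r\in H$ and $Q\in\D$, and let $h=\pi(\tau(Q))$. Condition (a) for $\{r\}$ holds by assumption. Let $x$ be off the path from $\tau(Q)$ to $r$, and let $v$ be the nearest vertex of that path. If $x\in B_h$, then $v\mathrel{Q}x$ by (b) for $H$. Otherwise $v$ lies on the path from $\tau(Q)$ to $\pi(x)$. So $v$ is weakly above $\pi(x)$, which is weakly above $x$ by (c). Again $v\mathrel{Q}x$.
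\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tops}]
Statement (iii) is Lemma \ref{lem:hybrid}. That lemma also shows that a semi-single-peaked domain admits a strategy-proof projection rule for every $n$. The converse in (i) follows from (ii), which we now prove.

Suppose that $\D$ is not semi-single-peaked. By Lemma \ref{lem:zones}(i)--(ii), $\HH$ is closed under intersection, so it has a smallest member $Z$. If $|Z|=2$, then $G$ is a tree, and (a) and (b) give the hypothesis of Lemma \ref{lem:zones}(iii). Thus $|Z|\ge3$. The hybrid rules on $Z$ are strategy-proof by Lemma \ref{lem:hybrid}.

Let $f$ be a tops-only and strategy-proof rule. For each $i$, merging $N\setminus\{i\}$ into one voter gives a hybrid rule on a zone that contains $Z$. If it is led by $i$ for some $i$, then (F1) shows that $O(P_i)=\{\tau(P_i)\}$ whenever $\tau(P_i)\in Z$, as required.

Otherwise every $N\setminus\{i\}$ is decisive on all edges within $Z$, so no singleton wins on these edges. As $Z$ contains all cycles, $G$ is a tree by Theorem \ref{thm:rules}(ii). By Theorem \ref{thm:rules}(iii), each preference ranks the endpoint on its peak's side higher on every edge within $Z$. Together with (a), this gives the hypothesis of Lemma \ref{lem:zones}(iii), a contradiction.
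\end{proof}

\section{Proof of Proposition \ref{prop:anon} and Theorem \ref{thm:anon}}\label{app:anon}

We begin with two observations on a quota system. Let $n_{ab}$ be the number of voters whose peak is on $a$'s side of the trunk edge $ab$. Exactly one of $n_{ab}\ge q_{ab}$ and $n_{ba}\ge q_{ba}$ holds. Orient the edge towards $a$ in the first case. The oriented tree has a sink $h$. If $h$ is on $b$'s side of $ab$ and $u$ is its neighbor towards $a$, then $n_{ab}\le n_{uh}<q_{uh}\le q_{ab}$. So all edges point towards $h$. Thus $\mu(P)$ exists and is unique, and
\begin{equation}\label{eq:mu}
\mu(P)\text{ is on }a\text{'s side of }ab\iff n_{ab}\ge q_{ab}.
\end{equation}
Next, the inequality $q_{ah}+q_{bh}\ge n+1$ shows that
\begin{equation}\label{eq:junction}
h\text{ is a }q\text{-junction of }X\iff h\in\pi(X)\ \text{ or }\ \sum_a(q_{ah}-1)\ge n,
\end{equation}
where the sum is over the neighbors $a\in K$ of $h$ whose side meets $X$. Indeed, one term never reaches $n$, two terms do exactly when $q_{ah}+q_{bh}>n+1$, and three terms always do.

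\begin{proof}[Proof of Proposition \ref{prop:anon}]
\emph{Sufficiency.} Let $\D$ be compatible with $(K,q)$, and let $h=\mu(P)$. The set of preferences in $P$ fits at $h$, and $h$ is a $q$-junction of its peaks by \eqref{eq:junction}. So the consensus rule $f$ is well defined by (C2). It is anonymous, and it is unanimous by (C1).

Let $k=\mu(P_i',P_{-i})$ and $Q=P_i$, and let $F$ be the set of preferences in $P_{-i}$. Then $F$ fits at $k$, and $F^+$ fits at $h$. When $i$ switches from $P_i'$ to $Q$, every edge between $k$ and $h$ turns towards $h$. So $h$ lies on the path from $k$ to $\pi(\tau(Q))$. By (C3), $Q$ weakly prefers $f(P)=\best{Q}I_h(F^+)$ to $f(P_i',P_{-i})\in I_k(F)$.

\medskip\noindent
\emph{Necessity.} Let $f$ be an anonymous strategy-proof rule. Then $\W_{ab}=\{S:|S|\ge q_{ab}\}$ for some integers $q_{ab}$. By Theorem \ref{thm:rules}(i)--(ii), $G$ is a tree and these integers form a quota system on $K=K_f$. Edges within $K$ are not arrows, so their quotas lie between $2$ and $n-1$. By Theorem \ref{thm:rules}(iii), on each such edge every preference ranks the endpoint on its peak's side higher. Also $\tau(P_1)\in O(P_1)$, so $P_1$ decreases from its peak to $K$ by Lemma \ref{lem:arrows}. This proves (C1).

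Let $h=\pi(f(P))$. By Lemma \ref{lem:arrows}, $h\in O(P_{-i})$ and $f(P)\in I_h(P_{-i})$ for every $i$. Hence $f(P)\in I_h(P)$. Suppose $n_{ah}\ge q_{ah}$ for a neighbor $a\in K$ of $h$. Since $q_{ah}\le n-1$, there is an $i$ such that at least $q_{ah}$ other voters prefer $a$ to $h$. Then $h\notin O(P_{-i})$ by Lemma \ref{lem:edge}(i), a contradiction. So $h=\mu(P)$.

It follows that $O(P_{-i})$ meets $B_k$ whenever $k=\mu(P_i',P_{-i})$. By Lemma \ref{lem:arrows} and strategy-proofness,
\begin{equation}\label{eq:dagger}
P_i\text{ weakly prefers }f(P)\text{ to every element of }I_k(P_{-i}),\quad k=\mu(P_i',P_{-i}).
\end{equation}
Taking $P_i'=P_i$ shows that $f(P)$ is the common best element of $I_{\mu(P)}(P)$. So $f$ is the consensus rule of $(K,q)$.

To verify (C2), give each member of $F$ to one voter. If some member's peak projects to $h$, give that member to all remaining voters. Otherwise give them members of $F$ so that every side at $h$ stays below its quota, which is possible by \eqref{eq:junction}. In both cases $\mu(P)=h$, and (C2) follows.

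To verify (C3), let $z=\best{Q}I_k(F)$ and let $Q^z$ be a preference with peak $z$. By (C1), $z\in U_k(Q^z)$.

\medskip\noindent
\textsc{Claim:} If $F^+$ fits at $k$, then $z\in U_k(Q)$.

This is clear if $Q\in F$. Otherwise give each member of $F^+$ to one voter, with voter $i$ receiving $Q$, and give $Q^z$ to the remaining voters. Then $\mu(P)=k$ and $z\in I_k(P_{-i})$. By \eqref{eq:dagger}, $Q$ weakly prefers $f(P)\in I_k(F^+)$ to $z$. So $f(P)=z$, which proves the claim.

\medskip
We now use induction on the distance from $k$ to $h$. The claim settles the case $h=k$. For $h\ne k$, let $u$ be the neighbor of $k$ towards $h$, and $v$ the neighbor of $h$ towards $k$. Let $F_1$ consist of the members of $F^+$ whose peak is on $u$'s side of $uk$, and let $F_2=F^+\setminus F_1$. Then $Q\in F_1$. Since $F$ fits at $k$, we have $|F_1|\le q_{uk}$. Since $F^+$ fits at $h$, we have $|F_2|<q_{vh}\le q_{ku}$, and so $|F_2|\le n-q_{uk}$.

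Form a profile $P$ as follows. Give each member of $F^+$ to one voter, with voter $i$ receiving $Q$. Add $q_{uk}-|F_1|$ further copies of $Q$ and $n-q_{uk}-|F_2|$ copies of $Q^z$. Further copies of $Q$ occur only when $F^+$ fits at $k$, so the claim gives $z\in I_k(P_{-i})$. Moreover $\mu(Q^z,P_{-i})=k$. By \eqref{eq:dagger}, $Q$ weakly prefers $f(P)$ to $z$, and $f(P)\in I_{h'}(F^+)$ for $h'=\mu(P)$.

Exactly $q_{uk}$ voters have their peak on $u$'s side of $uk$, so $h'$ is on that side. We show that $h'$ lies on the path from $u$ to $h$. Otherwise some trunk edge $ab$ leaves this path at $b$, with $h'$ on $a$'s side. By \eqref{eq:mu},
\[
q_{uk}\ge n_{ab}\ge q_{ab}\ge q_{uk}.
\]
Hence $q_{ab}=q_{uk}$, and all peaks of $F_1$ are on $a$'s side. As $Q\in F_1$, this forces $b=h$. Now $q_{uk}\le q_{hv}\le q_{ah}=q_{uk}$, so $q_{ah}+q_{vh}=n+1$. The set $\tau(F^+)\cup\{k\}$ is contained in the sides of $a$ and $v$ at $h$. So $h$ is not a $q$-junction of it, a contradiction.

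If $h'=h$, we are done. Otherwise $h'$ and $k$ lie on the same side at $h$, and $F^+$ fits at $h'$. The induction hypothesis applies with $F^+$ and $h'$ in place of $F$ and $k$. It shows that $Q$ weakly prefers $\best{Q}I_h(F^+)$ to $f(P)$, and hence to $z$.
\end{proof}

The next lemma changes the number of voters.

\begin{lemma}\label{lem:transfer}
Let $\D$ be compatible with a quota system $(K,q)$ for $n$ voters. Let $(K,q')$ be a quota system for $n'$ voters such that
\begin{itemize}
\item[\rm(a)] $q_{ah}+q_{bh}=n+1$ implies $q'_{ah}+q'_{bh}=n'+1$, for distinct neighbors $a,b\in K$ of $h$;
\item[\rm(b)] $\min(n',m)\le n$, and $\min(q'_{ab},m+1)\le q_{ab}$ for all ordered edges of $K$.
\end{itemize}
Then $\D$ is compatible with $(K,q')$.
\end{lemma}

\begin{proof}
We first show that any violation for $q'$ can be reduced to one that involves at most $m$ preferences. Deleting members of $F$ preserves the requirements on size and fit.

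Suppose that (C2) fails. Two members of $F$ have different best elements in $I_h(F)$. Both rank $h$ last in this set, so $|I_h(F)|\ge3$. Keep these two members. For each $x\in B_h\setminus I_h(F)$, keep a member whose set $U_h$ omits $x$. Finally keep $w$ members whose peaks make $h$ a $q'$-junction. Here either $w=1$, or $w\in\{2,3\}$ and $|B_h|\le m-w$. The violation persists, with at most $2+(|B_h|-3)+w\le m$ preferences.

Suppose that (C3) fails. Keep at most $|B_h|-1$ members of $F$ so that $I_h(F^+)$ is unchanged. If $h$ is $k$ or $\pi(\tau(Q))$, it remains a junction. Otherwise $k$ and $\tau(Q)$ lie on two different sides at $h$. Then $|B_h|\le m-2$, and one more member suffices to keep $h$ a $q'$-junction. If nothing has been kept, keep any one member. The set $I_k(F)$ can only have grown, so the violation persists, with $|F^+|\le m$.

By (b), a set of at most $\min(n',m)$ preferences has at most $n$ members, and it fits for $q$ wherever it fits for $q'$. By (a), every $q'$-junction is a $q$-junction. So the reduced violation is a violation for $q$, a contradiction.
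\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anon}, except for the converse in (iii)]
Let $\D$ be a consensus domain on $K$. For odd $n$, set all quotas equal to $(n+1)/2$. If $|K|=1$, there are no quotas and any $n$ is allowed. In both cases the $q$-junctions are the junctions. So $\D$ is compatible, and $n\in\NN$ by Proposition \ref{prop:anon}.

Now let $n\in\NN$ with $n\ge2m$, and let $\D$ be compatible with $(K,q)$. Choose an odd $n'>2|\D|$. Set $q'_{ab}$ equal to $1$, $(n'+1)/2$ or $n'$ according as $q_{ab}$ is less than, equal to or greater than $(n+1)/2$. This is a quota system that satisfies (a). It satisfies (b), because $q'_{ab}>1$ implies $q_{ab}>m$. So its consensus rule $f'$ is anonymous and strategy-proof.

The committees of $f'$ have the quotas $q'$ on the edges within $K$, and all other edges are arrows. Hence every edge within $K_{f'}$ has quota $(n'+1)/2$. If $n$ is even, no edge has this quota, and $K_{f'}$ is a singleton. By the necessity part of Proposition \ref{prop:anon}, $\D$ is compatible with these quotas on $K_{f'}$. Since $|\D|<(n'+1)/2$, the requirements on size and fit are vacuous. So $\D$ is a consensus domain on $K_{f'}$. The remaining implications in (i) and (ii) are trivial.

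For (iii), let $n\in\NN$ and $2\le n'<n$, where $n$ is even or $n'$ is odd. Put $c=\lfloor(n'+1)/2\rfloor$ and
\[
\varphi(j)=\begin{cases}\min(j,c)&\text{if }j\le(n+1)/2,\\ n'+1-\min(n+1-j,c)&\text{otherwise.}\end{cases}
\]
This function is nondecreasing, $\varphi(j)\le j$, and $\varphi(j)+\varphi(n+1-j)=n'+1$. The parity assumption is used for the last identity at $j=(n+1)/2$. Lemma \ref{lem:transfer} with $q'_{ab}=\varphi(q_{ab})$ gives $n'\in\NN$. The formula for $\NN$ follows, with $2s$ the least even and $t$ the least odd integer greater than $1$ outside $\NN$, taken to be $\infty$ if there is none.
\end{proof}

\section{Proof of the converse in Theorem \ref{thm:anon}(iii) and of Remark \ref{rem:sharp}}\label{app:examples}

Fix $s$ and $t$. The alternatives are the vertices of a star with center $r$, whose leaves include $k_1,k_2,k_3$. For each leaf $a$, the domain contains two \emph{basic} preferences $(a\,r\cdots)$ and $(r\,a\cdots)$ that coincide from the third position on.

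A \emph{block} with peaks $e_0,\dots,e_p$ uses further leaves $x,y,z_1,\dots,z_p$ and consists of
\begin{align*}
Q_0&=(e_0\ z_1\cdots z_p\ y\ x\ r\cdots),\\
Q_j&=(e_j\ z_1\cdots z_{j-1}\,z_{j+1}\cdots z_p\ x\ y\ r\cdots),\qquad j=1,\dots,p.
\end{align*}
We add two types of blocks.
\begin{itemize}
\item[I.] If $s<\infty$, three blocks with $p=s$. Their peaks are $(k_1,k_2,\dots,k_2)$, $(k_2,k_3,\dots,k_3)$ and $(k_3,k_1,\dots,k_1)$.
\item[II.] If $t<\infty$, two blocks with $p=t-1$. Their peaks are $2t$ distinct new leaves.
\end{itemize}
Each block has its own $x$ and $y$. Blocks of the same type share the leaves $z_j$, and the two types use disjoint leaves. The peak of a block preference is never second in a block preference, so $G$ is the star.

Let $C(P)$ be the set of alternatives that all voters rank weakly above $r$. We claim that the voters agree on its best element unless the set of preferences in $P$ is exactly one block. They agree if they have a common peak. They agree if a basic preference occurs, since then $|C(P)|\le2$. Otherwise $C(P)$ contains no peak of a block. If it contains some $z_j$, they agree on the one with least index. If not, either $C(P)=\{r\}$, or all preferences come from one block and include $Q_1,\dots,Q_p$. In the last case they agree on $x$ unless $Q_0$ occurs.

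\medskip\noindent
\emph{Existence.} Let $n<t$, with $n$ odd or $n<2s$. Select $k_l$ if it is the peak of more than $n/2$ voters, and otherwise select the common best element of $C(P)$. A whole block of type II requires $n\ge t$. A whole block of type I without a majority peak requires $n$ even and $n/2\ge s$. So this is a well-defined anonymous rule.

Suppose a voter changes the outcome from $v$ to an alternative $w$ that she prefers. If $v$ was selected by majority, then either it is her peak or she cannot change it. So $v$ is the common best element of $C(P)$, and she ranks $w$ above $r$. If $w$ is selected by majority, it is her peak, because $k_l$ is above $r$ only when it is the peak. It then had a majority at $P$ too. Otherwise $w\in C(P)$. Both cases contradict the choice of $v$.

\medskip\noindent
\emph{Non-existence.} Let $n\ge t$, or let $n\ge2s$ be even, and suppose that $f$ is an anonymous strategy-proof rule. Its quotas satisfy $q_{ar}+q_{br}\ge n+1$, so at most one leaf has quota at most $n/2$. Hence some block of the relevant type has only peaks with quota above $n/2$.

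Choose a profile whose set of preferences is this block, with no peak held by more than $n/2$ voters. For type II, spread the voters evenly over the $t\ge3$ preferences. For type I, give $Q_0$ to half of the voters and spread the rest over $Q_1,\dots,Q_s$.

By Theorem \ref{thm:rules}(iii), the leaves $x,y,z_j$ have quota $n$. Lemma \ref{lem:edge}(i) then excludes every outcome other than $x$ and $y$. The edges $xr$ and $yr$ are open at $P_{-i}$ for every $i$. By Lemma \ref{lem:edge}(ii), every voter can obtain both $x$ and $y$. The voters with $Q_0$ and $Q_1$ rank them oppositely, so one of them manipulates. This completes the proof of Theorem \ref{thm:anon}.

\medskip\noindent
\emph{The bound.} For $t=\infty$ and $2\le s<\infty$ we have $m=s+10$. The even number $2m-22=2s-2$ is in $\NN$, whereas $2s$ is not.

\medskip\noindent
\emph{A rule with no local dictator.} Take $s=1$ and $t=3$, so that $\NN=\emptyset$. Let $n=3$, and let $X$ be the set of leaves used by type II. If voters 1 and 2 rank a common element of $X$ above $r$, select their common best element of $C(P_1,P_2)$. It exists because two preferences do not form a block of type II. Otherwise apply the recipe from the existence part, which is well defined because a whole block of type II falls under the first case.

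In the first case, voter 3 has no influence. An improvement for voter 1 would lie in $X$, and such an outcome is only selected when voter 2 ranks it above $r$. So it would lie in $C(P_1,P_2)$, which is impossible. Voter 2 is symmetric.

In the second case, deviations that stay in this case are unprofitable as before. Suppose that voter 1, say, deviates into the first case. Then voter 2 ranks the new outcome $w\in X$ above $r$, so voter 1 ranks it below $r$. The peak of voter 2 lies in $X$, so the truthful outcome is voter 1's peak or belongs to $C(P)$. Hence she loses. The rule is therefore strategy-proof. A leaf is only selected when at least two voters rank it above $r$, so no voter is decisive on any edge.

\section{Proof of Corollaries \ref{cor:div} and \ref{cor:veto}}\label{app:cor}

\begin{proof}[Proof of Corollary \ref{cor:div}]
Let $\D$ be compatible with $(K,q)$ for $n$ voters. By (C1), a preference ranks at most one trunk neighbor of $k\in K$ above $k$. Each neighbor is above $k$ in one of the two reversed preferences. So $k$ has at most two trunk neighbors, and $K$ is a line.

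Fix a direction along this line. For each edge $ab$ in that direction, put $q'_{ab}=\min(q_{ab},n')$ and $q'_{ba}=n'+1-q'_{ab}$. This is a quota system with $q'\le q$, and consecutive edges with equal quotas keep equal quotas. Lemma \ref{lem:transfer} gives $n'\in\NN$. The second assertion now follows from Theorem \ref{thm:anon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:veto}]
With no veto power, no singleton belongs to any $\W_{ab}$. By Theorem \ref{thm:rules}(ii)--(iii), $G$ is a tree and every preference is single-peaked on it.

Conversely, take $K=A$ and fix a root. On each edge, give quota $\lfloor n/2\rfloor+1$ to the endpoint farther from the root and $\lceil n/2\rceil$ to the nearer one. This is a quota system. All branches are singletons, so (C2) is trivial, while (C1) and (C3) follow from single-peakedness. The consensus rule is therefore strategy-proof. All quotas are at least $2$, so it satisfies no veto power.
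\end{proof}

\end{document}
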